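\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\s}{\mathsf{s}}

\begin{document}
\title{The tetrad renormalization flow: Exact reduction to metric gravity and a fixed point for every cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known functional renormalization group flows of tetrad gravity depend strongly on a mass parameter of the Lorentz ghosts and on the field parametrization, and their non-Gaussian fixed point has been located only numerically. We construct a flow equation on the tetrad theory space whose cutoff preserves the BRST symmetry of the Lorentz sector. Without any truncation, in any dimension, and in the presence of fermions, this sector cancels and the equation reduces to that of metric gravity. The ghost contribution found earlier is one half of a vanishing supertrace. We then treat the four-dimensional Einstein-Hilbert truncation analytically. We prove that the original tetrad flow of Harst and Reuter has a fixed point with positive Newton constant for every admissible cutoff and every ghost mass. For the new flow, which with a geodesic field split has the standard metric beta functions, we prove that every admissible cutoff gives exactly one such fixed point with non-negative cosmological constant. It is ultraviolet attractive whenever the cutoff obeys two explicit integral inequalities. Counterexamples show that attractivity does not hold for all cutoffs, nor existence for all parametrizations.
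\end{abstract}

\section{Introduction}

Classical General Relativity can be written in terms of the metric or of a tetrad, and nothing observable depends on the choice. In the Asymptotic Safety program \cite{wein,mr} the choice looks more serious, because it determines the theory space on which one searches for a fixed point of the renormalization group (RG). The metric leads to a space $\mathcal T_{\rm E}$ of diffeomorphism invariant functionals. The tetrad leads to a space $\mathcal T_{\rm tet}$ with the larger gauge group ${\bf G}={\sf Diff}(\mathcal M)\ltimes{\sf O}(d)_{\rm loc}$, and hence with additional ghosts.

The flow on $\mathcal T_{\rm tet}$ was first computed by Harst and Reuter \cite{HR}, in the Einstein-Hilbert truncation. Their beta functions contain a mass parameter $\mu$ of the Lorentz ghosts and a parameter $\xi$ which interpolates between the metric ($\xi=0$) and the tetrad ($\xi=1$). They found numerically a non-Gaussian fixed point (NGFP) for the optimized cutoff and for exponential cutoffs with $2\le s\le20$. Depending on $\mu$, it is attractive or repulsive and has either sign of the cosmological constant. They concluded that the Lorentz ghosts cannot be omitted, and that ``hybrid'' calculations \cite{hybrid}, which add fermion loops to the metric flow, are hard to justify.

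Don\`a and Percacci \cite{DP} obtained more stable tetrad flows with other types of cutoff, but both parameters remain in their results. On the metric side, parametrization dependence was mapped in \cite{Nink,GKL}, and recent work addresses the diffeomorphism gauge \cite{FFO,Ihssen}. The present paper deals with three questions that this literature leaves open.

\medskip\noindent{\bf (A)} {\it Do the Lorentz ghosts affect the flow?} In perturbation theory they can be dropped \cite{Woodard}. In the spin-base formalism the metric is quantized and they never appear \cite{GL}. Neither argument applies to a tetrad flow in which these ghosts are cut off. We retain them, cut them off, and show that they cancel exactly against their BRST partners. The mechanism is that of a Kugo-Ojima quartet \cite{KO}. BRST compatible cutoffs of a different kind were proposed for Yang-Mills theory in \cite{AGZ}, and the need to match the regulators of ghosts and gauge modes was stressed for diffeomorphisms in \cite{FFO}. Our cancellation holds off shell and without truncation.

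\medskip\noindent{\bf (B)} {\it Which value of $\xi$ is the right one?} We use normal coordinates in field space, an idea due to Vilkovisky \cite{Vilk} and brought to flow equations in \cite{geo}. In $d=4$ this selects the standard metric beta functions, whichever variables one starts from.

\medskip\noindent{\bf (C)} {\it Is the fixed point there for all cutoffs?} Even for the metric beta functions of \cite{mr}, the evidence known to us consists of numerical scans through families of shape functions \cite{scans} and of closed solutions for special ones \cite{Litim}. These suggested that the NGFP exists and is UV attractive for every cutoff. We prove existence for every admissible cutoff, both for the metric flow and for the tetrad flow of \cite{HR} at any $\mu$. For the former we also prove uniqueness and a criterion for attractivity, and we show that attractivity can fail.

\medskip
Section 2 contains the exact reduction. Section 3 specializes to the Einstein-Hilbert truncation, whose fixed points are analyzed in Section 4. Section 5 returns to (A)--(C), and the Appendix treats the exponential cutoffs.

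\section{The average action on the tetrad theory space}

The effective average action obeys the functional RG equation (FRGE) \cite{Wett,mr}
\begin{equation}\label{FRGE}
\partial_t\Gamma_k=\tfrac12\STr\big[(\Gamma_k^{(2)}+\mathcal R_k)^{-1}\partial_t\mathcal R_k\big],\qquad t=\ln k .
\end{equation}
The statements of this section are algebraic identities for its right hand side. They presuppose only what \eqref{FRGE} itself does, namely that the regularized Hessians are invertible and the traces exist. The signature is Euclidean.

\subsection{Field variables and the Lorentz sector}

Write $e^a{}_\mu=E^a{}_b\,\bar e^b{}_\mu$, with $\bar e$ the background tetrad. We describe the matrix $E$ by a symmetric tensor $\varphi$ and an antisymmetric tensor $a$, in one of two ways.

\smallskip\noindent{\bf (i)} The {\it linear split} is $E=1+\frac12\varphi+a$. It is the one used in \cite{HR,DP}.

\smallskip\noindent{\bf (ii)} A {\it polar split} is $E=\exp(a)\,U$ with $U=(E^TE)^{1/2}$. Since $g=\bar e^TU^2\bar e$, the matrix $U$ is equivalent to the metric. We let $\varphi$ be any ultralocal, background covariant coordinate for $g$, for instance $\varphi=g-\bar g$. Spinors $\psi$ are replaced by their images $\hat\psi$ under the rotation $\exp(-a)$.

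\smallskip
In a polar split $\varphi$ and $\hat\psi$ are inert under Lorentz transformations at fixed $\bar e$. A Lorentz invariant functional satisfies $S[e,\psi]=S[U\bar e,\hat\psi]$ and so does not depend on $a$. In both splits $a=0$ is the symmetric gauge, and we work in a neighborhood of this gauge slice.

Let $\s$ be the nilpotent BRST operator of the full group ${\bf G}$, with diffeomorphism ghosts $C$ and Lorentz ghosts $\Sigma$. Then
\begin{equation}
\Upsilon\equiv\s a=T(E)\,\Sigma+(\text{terms linear in }C),
\end{equation}
where $T(E)$ contains no derivatives. At $a=0$ it is the identity for a polar split. For the linear split it is $\Sigma\mapsto\frac12(\Sigma U+U\Sigma)$, whose eigenvalues are averages of two eigenvalues of $U$, hence positive. We may therefore use $\Upsilon$ instead of $\Sigma$ as the independent ghost. The ultralocal Jacobian of this substitution belongs to the bare measure, which does not enter \eqref{FRGE}.

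Together with the antighost $\bar\Sigma$ and its Nakanishi-Lautrup field $B$ we now have the {\it linear} transformations
\begin{equation}
\s a=\Upsilon,\qquad \s\Upsilon=0,\qquad \s\bar\Sigma=B,\qquad \s B=0 .
\end{equation}
The Lorentz gauge fixing and ghost action is
\begin{equation}
S_L=\s\!\int\!\sqrt{\bar g}\;\bar\Sigma\cdot\Big(M^2a-\frac{\alpha_L}2B\Big)
=\int\!\sqrt{\bar g}\,\Big(M^2B\cdot a-\frac{\alpha_L}2B\cdot B-M^2\bar\Sigma\cdot\Upsilon\Big),
\end{equation}
with an arbitrary constant mass $M$. Eliminating $B$ gives the usual term proportional to $a\cdot a/\alpha_L$. We keep $B$, and choose the cutoff
\begin{equation}\label{cutL}
\Delta_kS_L=\int\!\sqrt{\bar g}\,\Big(B\cdot\mathcal R^B_k\,a-\bar\Sigma\cdot\mathcal R^{\rm gh}_k\,\Upsilon\Big),
\end{equation}
where both kernels are non-negative functions of $-\bar D^2$. Its BRST variation is $\int\!\sqrt{\bar g}\,B\cdot(\mathcal R_k^B-\mathcal R_k^{\rm gh})\Upsilon$. Thus \eqref{cutL} is invariant exactly when $\mathcal R^B_k=\mathcal R^{\rm gh}_k$.

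The remaining fields, namely $\varphi$, $C$, $\bar C$ and any matter, are collected in $X$. They carry an ordinary cutoff $\mathcal R^X_k$.

\subsection{Evaluation of the supertrace}

Put $y=(a,\Upsilon)$ and $n=(B,\bar\Sigma)$, and consider
\begin{equation}\label{form}
\Gamma_k=\Gamma'_k[X,y;\bar e]+S_L .
\end{equation}
We assume either that $\alpha_L=0$, or that $\Gamma_k'$ is independent of $y$. Otherwise $\Gamma'_k$ is arbitrary. In the block decomposition $(X,y,n)$,
\begin{equation}\label{block}
\Gamma_k^{(2)}+\mathcal R_k=
\begin{pmatrix}
\Gamma'_{XX}+\mathcal R^X_k&\Gamma'_{Xy}&0\\
\Gamma'_{yX}&\Gamma'_{yy}&\mathcal Q^T\\
0&\mathcal Q&-\alpha_L\Pi_B
\end{pmatrix},
\qquad
\mathcal Q=\begin{pmatrix}M^2+\mathcal R^B_k&0\\0&-M^2-\mathcal R^{\rm gh}_k\end{pmatrix}.
\end{equation}
Here $\Pi_B$ projects on $B$ and $T$ denotes the graded transpose. The operator $\partial_t\mathcal R_k$ has only $XX$, $ny$ and $yn$ blocks, so only those blocks of the inverse $\mathcal G$ are needed.

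If $\alpha_L=0$, the last row of \eqref{block} gives $\mathcal G_{yX}=\mathcal G_{yy}=0$ and $\mathcal G_{yn}=\mathcal Q^{-1}$. The first row then gives $\mathcal G_{XX}=(\Gamma'_{XX}+\mathcal R_k^X)^{-1}$. If instead $\Gamma'_k$ is independent of $y$, the $X$ block decouples and the second row gives $\mathcal G_{ny}=(\mathcal Q^T)^{-1}$. In both cases the remaining off-diagonal block follows by transposition, and each of the two contributes $\frac12\STr[\mathcal Q^{-1}\partial_t\mathcal Q]$. Therefore \eqref{FRGE} is equivalent to
\begin{gather}
\partial_t\Gamma'_k=\tfrac12\STr_X\big[(\Gamma'_{XX}+\mathcal R^X_k)^{-1}\partial_t\mathcal R^X_k\big]+\Omega_k[\bar e],\label{red}\\
\Omega_k[\bar e]=\Tr\frac{\partial_t\mathcal R^B_k}{M^2+\mathcal R^B_k}-\Tr\frac{\partial_t\mathcal R^{\rm gh}_k}{M^2+\mathcal R^{\rm gh}_k}.\label{Omega}
\end{gather}
The right hand side of \eqref{red} is independent of $n$, and it is independent of $y$ whenever $\Gamma'_k$ is. So the flow closes on the functionals \eqref{form}, and $S_L$ is not renormalized. No derivative with respect to $y$ occurs, so the equation also closes at $y=0$. There it is the metric FRGE for the parametrization $g(\varphi)$, plus the term $\Omega_k$, which vanishes for the invariant cutoff.

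\medskip\noindent{\bf Result 1.} {\it Let $\mathcal R^B_k=\mathcal R^{\rm gh}_k$. For a polar split and any $\alpha_L$, the functional $\Gamma'_k[X;\bar e]+S_L$ solves the tetrad FRGE if and only if $\Gamma'_k$ solves the metric FRGE, with fermions coupled through the symmetric tetrad $U\bar e$. For the linear split with $\alpha_L=0$, every solution of the form \eqref{form} restricts at $y=0$ to a solution of the metric FRGE with $g=\bar g(1+\varphi/2)^2$. The reduced flow depends neither on $M$, nor on $\alpha_L$, nor on the Lorentz cutoff.}

\medskip
For a polar split the functionals $\Gamma'[X;\bar e]+S_L$ include the gauge fixed form of every ${\bf G}$-invariant classical action, provided the diffeomorphism gauge condition is imposed on $\varphi$. They form an RG invariant copy of $\mathcal T_{\rm E}$ inside $\mathcal T_{\rm tet}$, with the same trajectories, fixed points and critical exponents. For $\varphi=g-\bar g$, eq.~\eqref{red} is the hybrid prescription.

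We can also locate the $\mu$-dependence of \cite{HR}. The ghost trace of that paper is \eqref{Omega} with $\mathcal R^B_k=0$, evaluated at $M^2=2\mu^2\xi^{-1/2}k^2$. (In their truncation $\Upsilon$ and $\Sigma$ differ by a triangular substitution that leaves this trace unchanged.) The cutoff which they introduce for $a$ is of the type $a\cdot a$. It drops out at $\alpha_L=0$ because $\mathcal G_{yy}=0$, and the ghosts are left without their partners.

Even this unbalanced cutoff is harmless in the exact equation \eqref{red}. Since $\Omega_k$ depends on the background alone, $\Gamma'_k-\int^t\Omega\,\dd t'$ solves the equation with $\Omega_k=0$, and no derivative of $\Gamma_k'$ with respect to $X$ is affected. A single-metric truncation, however, reads the couplings off the background terms and reinserts them in the Hessian. This step turns $\Omega_k$ into a $\mu$-dependence of the critical exponents.

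\section{The tetrad flow in Einstein-Hilbert truncation}

\subsection{The beta functions}

We call a shape function $R(z)$ {\it admissible} if it is Lipschitz continuous, non-negative and non-increasing on $[0,\infty)$, with $R(0)>0$ and $\int_0^\infty zR\,\dd z<\infty$. These conditions imply $z^2R\to0$ at infinity, which justifies the integrations by parts below. Put
\begin{equation}
P=z+R,\qquad p=\min P>0,\qquad W=\frac1{P-x}\quad(x<p),
\end{equation}
and introduce the positive measures $\dd\rho=R\,\dd z$ and $\dd\sigma=-zR'\,\dd z$. For $n=1,2$ the threshold functions of \cite{mr}, taken at the argument $-x$, are
\begin{equation}
\Phi^m_n[x]=\int z^{n-1}W^m(\dd\rho+\dd\sigma),\qquad
\tilde\Phi^m_n[x]=\int z^{n-1}W^m\dd\rho .
\end{equation}
We abbreviate $Q^m_n=\Phi^m_n+\tilde\Phi^m_n$ and
\begin{equation}
I=\Phi^2_2[0],\quad J=\Phi^1_1[0],\quad K=\Phi^1_2[0],\quad\tilde K=\tilde\Phi^1_2[0],\quad
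\Psi_n=\int z^{n-1}\frac{\dd\rho+\dd\sigma}{R+w_L}.
\end{equation}
The constants $\Psi_n\ge0$ come from $\Omega_k$ at $\mathcal R_k^B=0$, with $w_L=2\mu^2/\sqrt\xi$. We treat $w_L\in(0,\infty]$ as a free parameter, which covers all three ghost adaptation schemes of \cite{HR}.

Let $g=k^2G_k$, $\lambda=\bar\lambda_k/k^2$ and $\hat g=g/24\pi$. The flow equations derived in Section 3.4 of \cite{HR} (harmonic gauge, $\alpha_L=0$) read in $d=4$
\begin{equation}\label{flow}
\begin{gathered}
\partial_tg=(2+\eta_N)g,\qquad \eta_N=\hat g\,(\eta_Nb_2-2b_1),\\
\partial_t\lambda=(2+\eta_N)(\lambda-3\hat g\tilde A)-4\lambda+3\hat gA .
\end{gathered}
\end{equation}
With $x_T=(2-\xi)\lambda$ and $x_S=(2+\xi)\lambda$, the coefficients are
\begin{equation}\label{coef}
\begin{aligned}
b_1&=(72-27\xi)\Phi^2_2[x_T]-18\Phi^1_1[x_T]+3\xi\Phi^2_2[x_S]-2\Phi^1_1[x_S]\\
&\qquad+16J+24I+24\Psi_1,\\
b_2&=(72-27\xi)\tilde\Phi^2_2[x_T]-18\tilde\Phi^1_1[x_T]+3\xi\tilde\Phi^2_2[x_S]-2\tilde\Phi^1_1[x_S],\\
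A&=36Q^1_2[x_T]+4Q^1_2[x_S]-32K-48\Psi_2,\\
\tilde A&=18\tilde\Phi^1_2[x_T]+2\tilde\Phi^1_2[x_S].
\end{aligned}
\end{equation}
In the notation of \cite{HR}, $b_1=-12\pi\bar B_1$ and $b_2=24\pi\bar B_2$. For $0\le\xi<2$ these functions are smooth on $\lambda<p/(2+\xi)$.

An NGFP is a constant solution of \eqref{flow} with $g>0$, so that $\eta_N=-2$. Setting $D=b_1+b_2$, the NGFPs are given by
\begin{equation}\label{FP}
F(\lambda)\equiv\tfrac43\lambda D-A=0,\qquad D>0,\qquad g^*=24\pi/D .
\end{equation}
At such a point $1-\hat gb_2=b_1/D$. We call the NGFP {\it regular} if $b_1>0$. It then lies on the weak coupling side of the line where $\eta_N$ diverges.

\subsection{The geodesic split}

By Result 1, the invariant cutoff sets $\Psi_1=\Psi_2=0$. The parameter $\xi$ has a different origin. It multiplies the term $\frac14\varphi^2$ in $g=\bar g(1+\varphi+\frac14\varphi^2)$, which enters the Hessian through the first variation of the action. It thus reflects a choice of coordinates in field space.

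This choice is removed by taking the polar split in which $\varphi$ is the normal coordinate about $\bar g$ of the DeWitt supermetric
\begin{equation}
\int\!\sqrt g\;\mathcal N(g^{-1}\delta g),\qquad \mathcal N(\chi)=\tr\chi^2-\tfrac12(\tr\chi)^2 .
\end{equation}
This is the supermetric that appears in the kinetic term of the gauge fixed action. Being defined by geodesics, $\varphi$ does not depend on how the tetrad or the metric was parametrized.

Along a curve $g(\tau)$ put $\chi=g^{-1}\dot g$. A variation $\delta g=gm$ gives $\delta\chi=\dot m+[\chi,m]$ and $\delta\sqrt g=\frac12\sqrt g\tr m$. The geodesic equation is therefore
\begin{equation}
\frac{\dd}{\dd\tau}\Big[\sqrt g\,\big(\chi-\tfrac12\tr\chi\big)\Big]=\tfrac14\sqrt g\,\mathcal N(\chi).
\end{equation}
Using its trace to eliminate $\tr\dot\chi$, we get $\dot\chi=-\frac12(\tr\chi)\chi-\mathcal N(\chi)/(2d-4)$. Hence $g=\bar g(1+\varphi+\frac12\varphi_2+\dots)$, with
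\begin{equation}
\varphi_2=\varphi^2-\tfrac12(\tr\varphi)\varphi-\frac{\mathcal N(\varphi)}{2(d-2)},\qquad
\tr\varphi_2=\frac{d-4}{2(d-2)}\,\mathcal N(\varphi).
\end{equation}
This is the familiar ultralocal part of Vilkovisky's connection \cite{Vilk}.

On the maximally symmetric backgrounds used to project the flow, the first variation of the Einstein-Hilbert action is proportional to $\bar g^{\mu\nu}$. So only $\tr\varphi_2$ enters the Hessian, and it vanishes in $d=4$. With the harmonic gauge condition imposed on $\varphi$, the gauge fixing term and the ghost operator at $\varphi=0$ are the standard ones. {\it The tetrad flow with invariant Lorentz cutoff and geodesic split is therefore \eqref{flow} with $\xi=0$ and $\Psi_n=0$.} We call it the {\it covariant flow}. Its beta functions coincide with those of \cite{mr}, so that everything proved about it below holds for metric gravity too.

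\section{Analytic study of the RG flow}

\subsection{Inequalities for the threshold functions}

All threshold functions in this subsection have the argument $x<p$. Integrating $(zRW)'$ over $[0,\infty)$ and using $W-RW^2=(z-x)W^2$ yields
\begin{equation}\label{id}
\tilde\Phi^1_1=\Phi^2_2-x\int W^2\dd\sigma .
\end{equation}
Let $v=R/P$, so that $\dd\rho+\dd\sigma=zP\,\dd\ln(1-v)$. From this, and from \eqref{id} at $x=0$,
\begin{equation}\label{mom}
\begin{gathered}
I=\tilde\Phi^1_1[0]=\int v\,\dd z,\qquad J=-\int\ln(1-v)\,\dd z,\\
\tilde K=\int zv\,\dd z,\qquad K=-2\int z\ln(1-v)\,\dd z\ \ge\ 2\tilde K,\\
\int\frac{\dd\sigma}P=J-I,\qquad V\equiv\int\frac{z\,\dd\sigma}{P^2}=\int v^2\dd z\ \le\ I .
\end{gathered}
\end{equation}

\noindent{\bf (A) Bounds for all $x<p$.} Adding $\int W\dd\sigma$ to \eqref{id} gives
\begin{equation}\label{in1}
\Phi^1_1-\Phi^2_2=\int(W-xW^2)\,\dd\sigma=\int(1-x^2W^2)\frac{\dd\sigma}P\ \le\ J-I .
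\end{equation}
Since $Q^1_1=2\tilde\Phi^1_1+\int W\dd\sigma$ and $Q^2_2=2\Phi^2_2-\int zW^2\dd\sigma$, we also obtain
\begin{equation}\label{in2}
Q^1_1-Q^2_2=\int(P+z-3x)W^2\dd\sigma\ \le\ \tfrac98J .
\end{equation}
To see the inequality, write the integrand as $3W-(2P-z)W^2$. It is at most $9/[4(2P-z)]$, and this is at most $\frac98(1/P+z/P^2)$ because $0\le z\le P$. The latter integrates to $\frac98(J-I+V)\le\frac98J$.

\medskip\noindent{\bf (B) Bounds for $0\le x<p$.} The $x$-derivative of the first equality in \eqref{in1} is $\Phi^2_1-2\Phi^3_2=-2x\int W^3\dd\sigma\le0$. Hence
\begin{equation}\label{in3}
Q^2_1\le2\Phi^2_1\le4\Phi^3_2\le4Q^3_2 .
\end{equation}
Next, $z(R-zR')W^3=(zW)(zW)'+xzW^3$. If $P(z_0)=p$, then $P\le p+z-z_0$ for $z\ge z_0$. Therefore
\begin{equation}\label{in4}
\Phi^3_2=\frac12+x\int_0^\infty zW^3\dd z\ \ge\ x\int_0^\infty\frac{u\,\dd u}{(p-x+u)^3}=\frac{x}{2(p-x)} .
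\end{equation}
As $\partial_xQ^2_2=2Q^3_2$, the function $Q^2_2$ increases without bound for $x\uparrow p$. Moreover $\partial_xQ^1_2=Q^2_2$ implies $Q^1_2[x]\le Q^1_2[x_1]+(p-x_1)Q^2_2[x]$ for $x_1<x$. Choosing $x_1$ close to $p$, we conclude
\begin{equation}\label{div}
Q^2_2\to\infty,\qquad Q^1_2/Q^2_2\to0\qquad(x\uparrow p).
\end{equation}

\subsection{Existence for every cutoff and ghost mass}

Let $\xi=0$ or $\frac23<\xi<2$, and let $w_L$ be arbitrary. For $\lambda\to-\infty$ all $\lambda$-dependent threshold functions vanish. Then $A$ stays bounded and $D\to16J+24I+24\Psi_1>0$, so $F\to-\infty$.

For $\lambda\uparrow p/(2+\xi)$ we have $x_S\uparrow p$. If $\xi>\frac23$, the $x_T$ terms remain finite and \eqref{in2} gives $D\ge(3\xi-2)Q^2_2[x_S]-{\rm const}$. If $\xi=0$, it gives $D\ge52Q^2_2[x_S]-{\rm const}$. In either case $A\le40Q^1_2[x_S]$, and \eqref{div} shows that $F\to+\infty$.

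It remains to find a zero of $F$ with $D>0$. Note that $\partial_\lambda A>0$, that $F(0)=-A(0)$, and that $D=3A/4\lambda$ at any zero $\lambda\ne0$.
\begin{itemize}
\item If $A(0)>0$, there is a zero at $\lambda>0$. There $A>0$, hence $D>0$.
\item If $A(0)<0$, there is a zero at $\lambda<0$. There $A<0$, hence $D>0$.
\item If $A(0)=0$ and $D(0)>0$, then $\lambda=0$ solves \eqref{FP}.
\item If $A(0)=0$ and $D(0)\le0$, then $F'(0)<0$. So there is a zero at $\lambda>0$, where again $A>0$ and $D>0$.
\end{itemize}
Finally, \eqref{in1} gives
\begin{equation}\label{b1}
b_1\ge(54-27\xi)\Phi^2_2[x_T]+(3\xi-2)\Phi^2_2[x_S]+44I-4J>44I-4J ,
\end{equation}
where for $\xi=0$ we used $x_T=x_S$.

\medskip\noindent{\bf Result 2.} {\it Let $\xi=0$ or $\frac23<\xi<2$, which includes the tetrad case $\xi=1$. For every admissible $R$ and every $w_L\in(0,\infty]$, the flow \eqref{flow} has an NGFP. If $A(0)=8K+40\tilde K-48\Psi_2$ is nonzero, there is one for which $\lambda^*$ has the sign of $A(0)$. If $J\le11I$, every NGFP is regular.}

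\medskip
For the optimized cutoff $R=(1-z)_+$ one finds $A(0)=\frac{32}3-48\,[(1+w_L)\ln(1+1/w_L)-1]$. At $\xi=1$ this is negative for $\mu=1/\sqrt2$ and positive for $\mu=1$. These are the signs of $\lambda^*$ observed in \cite{HR}.

\subsection{Uniqueness and stability in the covariant flow}

Now $x_T=x_S=x=2\lambda$, and primes denote $x$-derivatives. We have
\begin{equation}
D=72Q^2_2-20Q^1_1+16J+24I,\qquad A=40Q^1_2-32K .
\end{equation}
Since $A_0\equiv A(0)=8K+40\tilde K>0$, there is no NGFP at $x=0$. Elsewhere $F=0$ is equivalent to $H\equiv\frac23D-A/x=0$. In parts (B) and (C) we shall use the conditions
\begin{equation}\label{C}
{\rm(C1)}\quad J\le\tfrac72I,\qquad\qquad{\rm(C2)}\quad5\tilde K-K\le\tfrac{15}4\,pV .
\end{equation}
Roughly speaking, (C1) excludes very steep shape functions and (C2) excludes long tails.

\medskip\noindent{\bf (A) Positive $\lambda$.} From $W-1/P=xW/P$ we get
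\begin{equation}
\frac Ax=\frac{A_0}x+40\int\frac{zW}P\,(2\dd\rho+\dd\sigma).
\end{equation}
For $0<x<p$ we have $1/P\le W$, so $(A/x)'\le40Q^3_2$. By \eqref{in3}, the derivative $D'=144Q^3_2-20Q^2_1$ satisfies
\begin{equation}\label{Dp}
64Q^3_2\le D'\le144Q^3_2 .
\end{equation}
Together with \eqref{in4} this gives
\begin{equation}\label{Hp}
H'\ge\Big(\frac{128}3-40\Big)Q^3_2\ge\frac{4x}{3(p-x)}>0 .
\end{equation}
So $H$ increases strictly from $-\infty$ to $+\infty$ on $(0,p)$. It has exactly one zero, and there $D=3A/2x>0$. Only admissibility was used.

\medskip\noindent{\bf (B) Negative $\lambda$.} Assume (C1) and let $x=-w<0$. Then $\tilde\Phi^1_1\le I$, and \eqref{in1} gives $Q^1_1\le\Phi^2_2+J$. Dropping the positive terms $\tilde\Phi^2_2$ and $\tilde\Phi^1_2$, and using $16I-\frac83J\ge6I$, we find
\begin{equation}
H\ge6I+\frac{104}3\Phi^2_2+\frac{40\Phi^1_2-32K}w=\int\frac z{P^2}\,\frac{f(r)}{3r}\,(\dd\rho+\dd\sigma).
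\end{equation}
Here $r=w/(P+w)\in(0,1)$ and
\begin{equation}
\begin{aligned}
f(r)&=24-22r-88r^2+104r^3\\
&=\tfrac{28}{27}-\tfrac23\big(r-\tfrac23\big)+\big(r-\tfrac23\big)^2\big(\tfrac{152}3+104r\big)>0 .
\end{aligned}
\end{equation}
Thus $H>0$, and there is no NGFP with $\lambda<0$.

\medskip\noindent{\bf (C) Critical exponents.} Assume (C1). By \eqref{b1} the NGFP is regular, and near it $2+\eta_N=2(1-\hat gD)/(1-\hat gb_2)$. At the fixed point define
\begin{equation}
\kappa=\frac{2D}{b_1},\quad q=\frac{Q^2_2}D,\quad\delta=\frac{xD'}D,\quad N=A-4\tilde A=40\int zW\dd\sigma-32K .
\end{equation}
The linearization of \eqref{flow} in the variables $(\ln g,\ln\lambda)$ is
\begin{equation}
\begin{pmatrix}-\kappa&-\kappa\delta\\[2pt]4-\kappa N/A&\;240q-4-\kappa\delta N/A\end{pmatrix}.
\end{equation}
The critical exponents are minus its eigenvalues, so
\begin{equation}\label{theta}
\begin{aligned}
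\theta_1\theta_2&=\kappa\,(4+4\delta-240q)=6\kappa\,xH'/D,\\
\theta_1+\theta_2&=\kappa\,(1+\delta N/A)+4-240q .
\end{aligned}
\end{equation}
The product is positive by \eqref{Hp}.

To bound the sum, note that \eqref{in2} and (C1) give $D\ge52Q^2_2+24I-\frac{13}2J\ge52Q^2_2$. From \eqref{id} we get $b_1=D-b_2\le D+20\tilde\Phi^1_1\le D+20Q^2_2$. Finally $Q^3_2\le Q^2_2/(p-x)$ in \eqref{Dp}. With $u=x/p$, these estimates read
\begin{equation}\label{bounds}
q\le\frac1{52},\qquad\kappa\ge\frac{13}9,\qquad0<\delta\le\frac{36}{13}\,\frac u{1-u}.
\end{equation}

Now assume (C2) as well. We claim that $\delta N/A\ge-\frac{36}{91}$. This is trivial if $N\ge0$, so let $N<0$. Because $W\ge1/P+x/P^2$, we have $N\ge N_0+40xV$ with $N_0=8K-40\tilde K$, and hence $N_0<0$. Condition (C2) states that $40pV\ge\frac43|N_0|$, so
\begin{equation}
|N|\le|N_0|\big(1-\tfrac43u\big).
\end{equation}
Furthermore $A\ge A_0$, and $K\ge2\tilde K$ implies $|N_0|/A_0\le\frac37$. Therefore
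\begin{equation}
\frac{\delta|N|}A\le\frac{36}{13}\cdot\frac37\cdot\frac{u(1-\frac43u)}{1-u}\le\frac{36}{91},
\end{equation}
where the last step is equivalent to $(2u-1)^2\ge0$. This proves the claim, and \eqref{theta} gives
\begin{equation}
\theta_1+\theta_2\ge\frac{13}9\cdot\frac{55}{91}-\frac8{13}=\frac{211}{819}>\frac14 .
\end{equation}

\noindent{\bf Result 3.} {\it For every admissible $R$ the covariant flow has exactly one NGFP with $\lambda\ge0$, and $0<\lambda^*<p/2$. If {\rm(C1)} holds, there is no other NGFP, and this one is regular with $\theta_1\theta_2>0$. If {\rm(C2)} holds too, then $\theta_1+\theta_2>\frac14$, so that it is UV attractive in both directions.}

\medskip
The optimized cutoff has $p=J=1$, $I=K=\frac12$, $\tilde K=\frac16$ and $V=\frac13$. It satisfies both conditions strictly, so they hold on an infinite-dimensional set of shape functions around it. The Appendix verifies them for the exponential cutoffs with $2\le s\le30$. All cutoffs used in \cite{HR} are thus covered.

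\subsection{The limits of universality}

The restrictions in Results 2 and 3 cannot simply be dropped. Consider the admissible cutoff $R=(1-z/L)_+$ for large $L$. After rescaling $k$ it is the optimized cutoff with amplitude $1/L$, which was studied without a cosmological constant in \cite{dBE}.

Put $c=1-1/L$. On $[0,L]$ we have $P=1+cz$, $\dd\rho+\dd\sigma=\dd z$ and $\dd\sigma=z\,\dd z/L$. Hence $p=1$, $J=c^{-1}\ln L$ and $I=c^{-2}(\ln L-c)$, so (C1) holds for large $L$. For $0\le x<1$ we have $z/(1+cz)\le zW\le1/c$. It follows that, uniformly in $x$,
\begin{equation}\label{largeL}
\frac1L\int zW\dd\rho\to\frac12,\qquad\frac1L\int zW\dd\sigma\to\frac12,\qquad\frac KL\to1 .
\end{equation}

\noindent{\bf (A) A repulsive fixed point.} In the covariant flow \eqref{largeL} gives $A/L\to28$ and $N/L\to-12$. At the NGFP, therefore, $D=3A/2x\ge40L$ for large $L$. On the other hand,
\begin{equation}
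D\le72Q^2_2+16J+24I\le\frac{144}{c^2}\ln\frac L{1-x}+O(\ln L).
\end{equation}
So $1-x$ is exponentially small in $L$, and $D=3A/2x=O(L)$. By \eqref{Dp} and \eqref{in4}, $D'\ge32x/(1-x)$, and hence $\delta\to\infty$. Since $N/A\to-\frac37$ and $\kappa\ge\frac{13}9$, eq.~\eqref{theta} gives $\theta_1+\theta_2\to-\infty$, while $\theta_1\theta_2>0$.

\medskip\noindent{\bf (B) No fixed point.} Fix $0<\xi<\frac23$ and set $\Psi_n=0$. We show that $F<0$ everywhere when $L$ is large.

Let first $\lambda\ge0$. Since $P+z-3x\ge-2$, the equality in \eqref{in2} gives $Q^1_1\ge(1-2/L)Q^2_2$. The $x_S$ terms of $D$ are then at most $(3\xi-2+4/L)Q^2_2[x_S]\le0$. The other terms are $O(\ln L)$, because $x_T\le(2-\xi)/(2+\xi)<1$. As $\lambda<\frac12$ and $A\ge8K$, we get $F<0$.

For $\lambda<0$, choose $\epsilon\in(0,1)$ with $40\int_0^1r(2-r)(r+3\epsilon)^{-1}\dd r-32>20$. This is possible because the left hand side tends to $28$ as $\epsilon\to0$. If $-\epsilon L\le\lambda<0$, then for large $L$
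\begin{equation}
A\ge40Q^1_2[-3\epsilon L]-32K\ge20L,\qquad D\ge-4(J-I)\ge-4/c ,
\end{equation}
so $F<0$. If $\lambda<-\epsilon L$, then $Q^1_1\le2/\epsilon$ at both arguments and $D\ge16J-40/\epsilon\to\infty$. Hence $F\le-\frac43\epsilon LD+32K<0$.

\medskip\noindent{\bf Result 4.} {\it For $R=(1-z/L)_+$ with $L$ sufficiently large, the unique NGFP of the covariant flow is UV repulsive in both directions. For each $0<\xi<\frac23$ and $L$ sufficiently large, the flow \eqref{flow} with $\Psi_n=0$ has no NGFP. The threshold $\frac23$ in Result 2 therefore cannot be lowered.}

\section{Summary and Conclusion}

We have set up a flow equation on $\mathcal T_{\rm tet}$ in which every field is cut off while the BRST symmetry of the Lorentz sector is kept intact, and we have analyzed the fixed points of the Einstein-Hilbert truncation for general shape functions. The questions of the Introduction are answered as follows.

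\medskip\noindent{\bf (A)} The Lorentz ghosts cancel against the antisymmetric tetrad and its multiplier field. The tetrad flow then contains the metric flow as an invariant subsystem, with or without fermions, and the gauge fixed invariant classical actions lie in this subsystem. Hybrid calculations are thus truncations of an exact tetrad FRGE. The dependence on $\mu$ found in \cite{HR,DP} comes from a pure background term, produced by a non-invariant cutoff and fed back by the single-metric approximation.

\medskip\noindent{\bf (B)} With the geodesic split no parameter $\xi$ remains, and in $d=4$ the tetrad and metric beta functions agree. This uses the DeWitt supermetric. It does not remove the dependence on the diffeomorphism gauge, which both formulations share.

\medskip\noindent{\bf (C)} The NGFP exists for every admissible cutoff, in the covariant flow as well as in the original tetrad flow at any $\mu$. In the covariant flow it is unique for $\lambda\ge0$, and it is UV attractive under the conditions \eqref{C}. Attractivity for {\it all} admissible cutoffs is false, already in metric gravity.

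\medskip
Results 2--4 concern the truncation and do not establish a fixed point of the exact theory. Result 1 shows that any such fixed point of metric gravity would be one of tetrad gravity as well.

\appendix
\section{The exponential cutoffs}

Both conditions \eqref{C} are invariant under $R(z)\to bR(z/b)$, $b>0$. We may thus replace $sz/(e^{sz}-1)$ by $R=s\,r(z)$ with $r(z)=z/(e^z-1)$. Then $v=s/(e^z-1+s)$. Let $2\le s\le30$.

\medskip\noindent{\bf Condition (C1).} With $\ell=\ln s<4$, eq.~\eqref{mom} gives $I=s\ell/(s-1)$, so $\max(1,\ell)\le I\le1+\ell$ for all $s>1$. Also $s\,\partial_sJ=I$ and $J|_{s=1}=\pi^2/6$. Hence $J\le\pi^2/6+\ell+\ell^2/2$. This is below $\frac72$ for $\ell\le1$. It is below $\frac72\ell$ at $\ell=1$ and $\ell=4$, and by convexity in between. This proves (C1).

\medskip\noindent{\bf Condition (C2).} Put $\tau=\ln(s/2)\in[0,2.71]$ and write $P_s$ for $P$. We first show that $p\ge2+\tau$. We have $P_2=z\coth(z/2)\ge2$, and $e^zr(z)$ increases from $1$. For $z\ge\tau$ this gives $P_s(z)\ge\tau+P_2(z-\tau)\ge2+\tau$. For $z<\tau$ it gives $P_s(z)\ge z+2e^{\tau-z}\ge2+\tau$.

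From \eqref{mom} and $-\ln(1-v)\ge v+v^2/2$ we obtain $5\tilde K-K\le\int z(3v-v^2)\,\dd z$. Take $v$ as the integration variable:
\begin{equation}
z_s(v)=\ln\Big(1+s\,\frac{1-v}v\Big)\le z_2(v)+\tau,\qquad
|\dd z|=\omega_s\frac{\dd v}v,\qquad\omega_s=\frac s{s-(s-1)v}.
\end{equation}
It follows that
\begin{equation}
5\tilde K-K-\tfrac{15}4pV\le\int_0^1\omega_s\,h\,\dd v,\qquad h=(3-v)(z_2+\tau)-\tfrac{15}4(2+\tau)v .
\end{equation}
The function $h$ decreases from $+\infty$ to a negative value, so it has a single zero $v_0$. The ratio $\omega_s/\omega_2$ is non-decreasing in $v$. Therefore $\int\omega_sh\,\dd v\le(\omega_s/\omega_2)(v_0)\int\omega_2h\,\dd v$.

The last integral is elementary. For $s=2$,
\begin{equation}
\int\! v\,\dd z=2\ln2,\quad\int\! v^2\dd z=4\ln2-2,\quad\int\! zv\,\dd z=\frac{\pi^2}6,\quad\int\! zv^2\dd z=\frac{\pi^2}3-4\ln2 ,
\end{equation}
and hence
\begin{equation}
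\int_0^1\omega_2h\,\dd v=\frac{\pi^2}6+15-26\ln2+\Big(\frac{19}2-13\ln2\Big)\tau<-1.37+0.49\,\tau<0 .
\end{equation}
This proves (C2).

\end{document}
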